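# Universal synchronisation at arbitrary strength ratios

Claude

*Autonomous unpublished manuscript*

**Abstract.** Buescu and Oliveira proved that two planar oscillators of equal period, coupled by weak translation impulses in generic directions, have a locally stable locked state when one impulse is much weaker than the other. We determine what happens at arbitrary strength ratios. Frequency locking can fail only on one explicit interval of signed ratios, which never contains zero. After possibly reversing one impulse, it therefore holds at every positive ratio. For generic parameters outside this interval, almost every trajectory converges to a stable locked state, even if the return map is discontinuous. We also classify the networks on which a choice of impulse signs guarantees stable locking for arbitrary strengths: they are the directed rings and the acyclic networks with one source.

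## 1. Setting and results

### 1.1 The model

We use the model of [1], allowing $N\ge2$ oscillators. Put $\mathbb T=\mathbb R/2\pi\mathbb Z$. Oscillator $i$ is a $C^2$ vector field $F_i$ on an open subset of $\mathbb R^{n_i}$, with flow $\varphi^i_t$. It has a hyperbolic attracting cycle $\Gamma_i$, traced by a solution $\gamma_i$. It is *planar* if $n_i=2$. The cycles have a common minimal period, normalised to $2\pi$.

The asymptotic phase $\Theta_i$ satisfies $\Theta_i(\gamma_i(\theta))=\theta$ and $\Theta_i\circ\varphi^i_t=\Theta_i+t$. By the stable manifold theorem it is $C^2$ near $\Gamma_i$, and analytic if $F_i$ is [2,3]. Its level sets are the isochrons. Put $Z_i=\nabla\Theta_i\circ\gamma_i$, so that $Z_i\cdot\gamma_i'=1$.

The emission section $\Sigma_i$ is a compact $C^2$ disc of codimension one, transverse to $F_i$, which meets $\Gamma_i$ only at the interior point $\gamma_i(0)$. Fix a refractory time $\tau_*\in(0,2\pi)$. As in [1, §5.3], oscillator $i$ *emits* when it flows to $\Sigma_i$, or is kicked onto or across $\Sigma_i$ from the incoming side, unless it has emitted within the last $\tau_*$ units of time.

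Let $G$ be a directed graph on $\{1,\dots,N\}$ without loops or repeated edges. Opposite edges are allowed, and a *pair* is the graph $1\rightleftarrows2$. For each edge $j\to i$, an emission of $j$ applies a kick $K_{ij}^\varepsilon$ to $x_i$. Kicks are $C^2$ in $(x,\varepsilon)$, with $K^0_{ij}=\mathrm{id}$. Kicks due at the same instant are applied in a fixed order. The *response* of an edge is the $C^1$ function
$$h_{ij}(\theta)=Z_i(\theta)\cdot\partial_\varepsilon K^\varepsilon_{ij}(\gamma_i(\theta))\big|_{\varepsilon=0}.$$
Between kicks, $\dot x_i=(1+\varepsilon\nu_i/2\pi)F_i(x_i)$. The constants $\nu_i$ allow a period mismatch. They are zero in Theorems A and C.

Fix **any** compact neighbourhood $\mathcal N$ of $\Gamma=\prod\Gamma_i$ in the product of the basins. (If the kicks are defined only near the cycles, take $\mathcal N$ small.) All trajectories start in $\mathcal N$, and "almost every" refers to Lebesgue measure. "For small $\varepsilon$" means for $0<\varepsilon<\varepsilon_0$, where $\varepsilon_0$ is independent of the trajectory.

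A *locked state* is a periodic trajectory on which each oscillator emits once per period. Lyapunov stability, asymptotic stability, hyperbolicity and convergence refer to the corresponding fixed point of a Poincaré map.

Let $\theta_i(t)$ be a real lift of $\Theta_i(x_i(t))$ with jumps of size $O(\varepsilon)$, and put $\psi_i=\theta_i-\theta_1$. For $\psi=(\psi_2,\dots,\psi_N)$, with $\psi_1=0$, define
$$\Omega_i(\psi)=\nu_i+\sum_{j\to i}h_{ij}(\psi_i-\psi_j),\qquad X=(\Omega_i-\Omega_1)_{i=2}^N .$$
For a pair, $X$ is the scalar function
$$H(\psi)=\nu_2-\nu_1+h_{21}(\psi)-h_{12}(-\psi).$$

### 1.2 Previous results

The best results I know for this model are those of Buescu and Oliveira [1], for planar pairs. Their universal locking theorem concerns the translations
$$x_1\mapsto x_1+\varepsilon\eta d_1,\qquad x_2\mapsto x_2+\varepsilon d_2. \tag{1}$$

- **[1, Theorem 3].** If the direction of $d_2$ avoids a closed null set, there is $\eta_0>0$ such that an asymptotically stable locked state exists for $0<\eta<\eta_0$ and small $\varepsilon$. The constant $\eta_0$ is unspecified and the conclusion is local.
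- **[1, Theorem 4].** Suppose $H$ has zeros, all simple, and $H(0)\ne0$. Suppose also that the transition through simultaneous emission is *regular*, which in particular requires it to be continuous. Then the return map has an attracting invariant circle with topologically Morse–Smale dynamics. Regularity fails on an open family of kicks [1, §7.2], and global locking is left open in that case.

Other global results concern special phase models. These include identical integrate-and-fire units [4], sinusoidal coupling on signed directed rings and acyclic graphs [5], and identical phase oscillators with odd interactions [6]. For rings of different pulse-coupled oscillators, [7] gives a stability criterion for a given locked mode.

### 1.3 New results

In (1) we allow $\eta\in\mathbb R$. A negative ratio reverses the first impulse. Put
$$H_\eta(\psi)=Z_2(\psi)\cdot d_2-\eta\,Z_1(-\psi)\cdot d_1 ,$$
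and define the *gap*
$$I=\{\eta\in\mathbb R: H_\eta\text{ does not take both positive and negative values}\}.$$

**Theorem A (arbitrary ratios).** Take any two planar oscillators and any nonzero $d_1,d_2$.

1. The gap is empty or a compact interval not containing $0$. Hence, after replacing $d_1$ by $-d_1$ if necessary, **every** $\eta>0$ lies outside it.
2. If $\eta\notin I$, then for small $\varepsilon$ every trajectory is frequency locked, meaning that the lifted phase difference $\psi(t)$ is bounded.
3. If also $H_\eta(0)\ne0$, then for small $\varepsilon$ every trajectory converges to a locked state, and some locked state is Lyapunov stable. If the vector fields and sections are analytic, that state is asymptotically stable.
4. Let the direction of $d_2$ avoid the closed null set of [1, Theorem 3]. There is a closed null set $E\subset\mathbb R\setminus\{0\}$ such that, for each $\eta\notin E$ and small $\varepsilon$:
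   - if $\eta\notin I$, almost every trajectory converges to a hyperbolic attracting locked state;
   - if $\eta\in I$, there is no locked state, and $|\psi(t)|\to\infty$ on every trajectory.

The threshold $\varepsilon_0$ is locally uniform in $(\eta,d_1,d_2)$.

The condition $H_\eta(0)\neq0$ excludes at most one ratio, unless both $d_i$ are tangent to the isochrons at the emission points. Since $I\cup E$ is closed and misses $0$, taking $\eta$ near $0$ in part 4 recovers [1, Theorem 3].

The dynamical conclusions come from the next theorem, which needs no regularity hypothesis.

**Theorem B (global dynamics).** Consider a pair of oscillators of any dimensions, with arbitrary $C^2$ kicks. For small $\varepsilon$ the following hold.

1. If $H$ has no zero, then $|\psi(t)|\to\infty$ on every trajectory, and there is no locked state.
2. If $H$ takes both signs, then $\psi(t)$ is bounded on every trajectory.
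3. If in addition $H(0)\ne0$, every trajectory converges to a locked state, and some locked state is Lyapunov stable. For analytic fields, sections and kicks, that state is asymptotically stable.
4. If in addition all zeros of $H$ are simple, there is exactly one locked state near each zero, and there are no others. These states are hyperbolic: attracting where $H'<0$, and saddles where $H'>0$. Almost every trajectory converges to an attracting one.

Part 4 gives the locking conclusions of [1, Theorem 4] also for discontinuous returns. It does not assert the existence of an invariant circle.

For networks, let the edge $e=(j\to i)$ act by
$$x_i\mapsto x_i+\varepsilon s_ew_e(\cos\alpha_e,\sin\alpha_e),$$
with strength $w_e>0$, direction $\alpha_e\in\mathbb T$ and sign $s_e=\pm1$. The network *locks* if it has an asymptotically stable locked state for small $\varepsilon$. Call $G$ *universal* if, for every $w$ and almost every $\alpha$, it locks for some sign vector $s$. A *source* is a vertex with no incoming edge.

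**Theorem C (networks).** Fix any $N$ planar oscillators and their sections. Then $G$ is universal if and only if it is a directed ring through all $N$ vertices, or is acyclic with exactly one source.

On a ring, for every $w$ and almost every $\alpha$, at least two sign vectors lock. Consequently, a ring with independent uniform directions locks with probability at least $2^{1-N}$. As a bound valid for all oscillators, this is optimal for every $N$ and $w$.

Section 6 also shows that the gap can be any interval $[a,b]$ with $0<a<b$, and that the condition $H(0)\neq0$ cannot be dropped.

## 2. Two lemmas on the impulsive system

The first lemma is a form of the classical averaging principle for pulse coupling (compare [8]). Averaging over many periods makes the order of nearly simultaneous emissions irrelevant.

**Lemma 1.** Let $m=\lfloor\varepsilon^{-1/2}\rfloor$. For small $\varepsilon$, all trajectories exist for all positive time and remain in a fixed compact set. On each trajectory the following hold from some time on, with constants independent of the trajectory.

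(a) $\operatorname{dist}(x(t),\Gamma)=O(\varepsilon)$.

(b) Oscillator $i$ emits exactly once for each large integer $k$, at a time when $\theta_i=2\pi k+O(\varepsilon)$. It emits at no other time.

(c) On $[t,t+2\pi m]$ the vector $\psi$ varies by $O(\sqrt\varepsilon)$, and
$$\psi(t+2\pi m)-\psi(t)=\varepsilon m\,\big[X(\psi(t))+O(\sqrt\varepsilon)\big]. \tag{2}$$

Along a locked state, $X(\psi(t))=O(\sqrt\varepsilon)$. In particular, if $X$ has no zero, there is no locked state for small $\varepsilon$.

*Proof.* The refractory rule allows only $O(1+t)$ kicks in a time interval of length $t$.

(a) Choose $r>0$ such that $\mathcal N$ contains the $r$-neighbourhood of $\Gamma$. By exponential attraction and compactness, there is $T_0$ such that the time-$T_0$ map for $\varepsilon=0$ sends $\mathcal N$ into the $r/2$-neighbourhood and at least halves distances to $\Gamma$ on $\mathcal N$.

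By Gronwall's inequality, an impulsive trajectory stays within $O(\varepsilon)$ of the free one for time $T_0$. It therefore returns to $\mathcal N$, and
$$\operatorname{dist}(x(T_0),\Gamma)\le\tfrac12\operatorname{dist}(x(0),\Gamma)+O(\varepsilon).$$
Iteration proves global existence and (a). From then on,
$$x_i(t)=\gamma_i(\theta_i(t))+O(\varepsilon),\qquad \theta_i(t)-\theta_i(t')=t-t'+O\big(\varepsilon(1+|t-t'|)\big). \tag{3}$$

(b) An emission requires $x_i$ to be within $O(\varepsilon)$ of $\Sigma_i$. By (3) and transversality, this forces $|\theta_i-2\pi k|\le C\varepsilon$ for some integer $k$.

For each $k$, these times lie in a window of length $O(\varepsilon)<\tau_*$. Consecutive windows are $2\pi+O(\varepsilon)>\tau_*$ apart. After the first window, the oscillator therefore enters each window free to emit. During the window it passes from the incoming to the outgoing side of $\Sigma_i$. Its first passage, by flow or by kick, is an emission. Later passages in that window are suppressed.

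(c) The bound on the variation follows from (3). By (b) and (3), oscillator $j$ emits $m+O(1)$ times in $[t,t+2\pi m]$. At each of these emissions, a receiver $i$ is within $O(\sqrt\varepsilon)$ of $\gamma_i(\psi_i(t)-\psi_j(t))$. Its phase therefore jumps by
$$\varepsilon\big[h_{ij}(\psi_i(t)-\psi_j(t))+O(\sqrt\varepsilon)\big].$$
Free flight adds $2\pi m+\varepsilon m\nu_i$ to $\theta_i$. Summing, and using $1/m=O(\sqrt\varepsilon)$, gives (2).

Finally, on a locked state each $\theta_i$ gains exactly $2\pi$ per period, by (b). By (3), the period is $2\pi+O(\varepsilon)$ and the periodic function $\psi$ is constant up to $O(\varepsilon)$. Now (2) gives $X(\psi)=O(\sqrt\varepsilon)$. ∎

Let $S_i=\{x:x_i\in\Sigma_i\}$. Let $P_\varepsilon$ send the state just before an emission of oscillator 1 to the state just before its next emission. Call $\psi$ *separated* if $0,\psi_2,\dots,\psi_N$ are distinct in $\mathbb T$. A zero of $X$ is *nondegenerate* if $DX$ is invertible there. It is a *sink* if all eigenvalues of $DX$ have negative real part.

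The next lemma extends the local analysis of [1, §4] to networks.

**Lemma 2.** Let $\Lambda\subset(0,2\pi)^{N-1}$ be a compact box of separated points.

(a) There are $C^2$ coordinates $(\psi,a)$ on $S_1$, with $\Gamma$ given by $a=0$, a norm on the $a$-space, and a closed ball $B$ about $0$, such that near $D=\Lambda\times B$,
$$P_\varepsilon(\psi,a)=\big(\psi+\varepsilon U(\psi,a,\varepsilon),\ A(a)+\varepsilon W(\psi,a,\varepsilon)\big). \tag{4}$$
Here $U,W$ are $C^1$, $U(\psi,0,0)=X(\psi)$, $A(0)=0$, and $\|DA\|\le\lambda<1$ on $B$. For analytic data, all these maps are analytic.

(b) Let $\psi^*\in\operatorname{int}\Lambda$ be a nondegenerate zero of $X$. For small $\varepsilon$, $P_\varepsilon$ has exactly one fixed point in a fixed neighbourhood of $(\psi^*,0)$. It is hyperbolic and attracting if $\psi^*$ is a sink. It is a hyperbolic saddle if $N=2$ and $X'(\psi^*)>0$.

*Proof.* (a) Parametrise the isochron of phase zero by $\xi_i(a_i)$, with $\xi_i(0)=\gamma_i(0)$. Write $x_i=\varphi^i_{\theta_i}(\xi_i(a_i))$, where $\theta_1$ is near $0$ and $\theta_i\in(0,2\pi)$ for $i\geq2$. On $\Sigma_1$, transversality makes $\theta_1$ a function of $a_1$. Thus $\psi$ and $a=(a_1,\dots,a_N)$ are coordinates on $S_1$.

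At $\varepsilon=0$ the return preserves $\psi$ and acts on $a_i$ by $\xi_i^{-1}\circ\varphi^i_{2\pi}\circ\xi_i$. This defines $A$. The eigenvalues of $DA(0)$ are the nontrivial Floquet multipliers, so an adapted norm and a small ball give $\|DA\|\le\lambda<1$.

For small $B$ and $|\varepsilon|$, the emissions occur in a fixed order at uniformly separated times. Each kick is received away from the receiver's section. By the implicit function theorem for the hitting times, $P_\varepsilon$ is jointly $C^2$ in the state and $\varepsilon$, and analytic for analytic data. Hence $(P_\varepsilon-P_0)/\varepsilon$ extends to a $C^1$ (respectively analytic) map at $\varepsilon=0$, which gives (4).

For $a=0$, the kick along $j\to i$ is received within $O(\varepsilon)$ of $\gamma_i(\psi_i-\psi_j)$. Adding the phase jumps and the free drift gives $U(\psi,0,0)=X(\psi)$.

(b) For $\varepsilon\ne0$ the fixed-point equations are $U=0$ and $A(a)-a+\varepsilon W=0$. At $(\psi^*,0,0)$ their Jacobian is block triangular, with invertible diagonal blocks $DX(\psi^*)$ and $DA(0)-\mathrm{Id}$. The implicit function theorem gives the fixed point.

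As $\varepsilon\to0$, exactly $N-1$ of its multipliers tend to $1$. The others tend to the eigenvalues of $DA(0)$. Let $\zeta$ be a multiplier near $1$, with eigenvector $(u,v)$. The second component of the eigenvalue equation gives $|v|=O(\varepsilon|u|)$. The first then gives
$$(\zeta-1)u=\varepsilon\big[DX(\psi^*)u+o(|u|)\big].$$
So $(\zeta-1)/\varepsilon$ is within $o(1)$ of the spectrum of $DX(\psi^*)$. Both stability claims follow. ∎

## 3. Proof of Theorem B

**Step 1: trapping the phase difference.** For large $t_0$, put $y_n=\psi(t_0+2\pi mn)$. Consider a fixed closed interval of positive length on which $H\ne0$, or any of its $2\pi$-translates. By (2), the sequence moves there in the direction of the sign of $H$, by at least $c\sqrt\varepsilon$ per step. All steps are $O(\sqrt\varepsilon)$, so it cannot cross the interval in the opposite direction.

If $H$ has no zero, this and Lemma 1 prove part 1. If $H$ takes both signs, there are barriers above and below $y_0$. This proves part 2.

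Assume now also that $H(0)\ne0$. Choose $\kappa>0$ with $H\ne0$ on $[-3\kappa,3\kappa]$. If $y_n$ enters a translate of $[-2\kappa,2\kappa]$, it leaves after finitely many steps and never returns. Since $y_n$ is bounded, it eventually avoids all these translates. Hence, for all large $t$,
$$\psi(t)\in\Lambda:=[\kappa,2\pi-\kappa]\pmod{2\pi}.$$
By Lemma 1, every trajectory is eventually described by an orbit of the smooth map (4) that stays in $D=\Lambda\times B$. In particular, locked states correspond to fixed points in $D$.

**Step 2: an invariant order.** Let two points of $D$ have difference $(u,v)$, and let their images have difference $(u',v')$. By (4), there is a constant $L$ with
$$|u'-u|\le L\varepsilon(|u|+|v|),\qquad |v'|\le\lambda|v|+L\varepsilon(|u|+|v|). \tag{5}$$
Assume $4L\varepsilon<1-\lambda$. Define a partial order by
$$(\psi,a)\preceq(\tilde\psi,\tilde a)\iff\tilde\psi-\psi\ge|\tilde a-a|.$$
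If $u\ge|v|$, then
$$u'\ge(1-2L\varepsilon)u\ge(\lambda+2L\varepsilon)u\ge|v'|.$$
Thus $P_\varepsilon$ preserves the order on $D$.

**Step 3: convergence.** Let $z_n$ be an orbit in $D$, and write $z_{n+1}-z_n=(u_n,v_n)$.

If $|u_n|\ge|v_n|$ for some $n$, the orbit is monotone from then on. The subsequent $u_n$ have one sign and dominate $|v_n|$ in absolute value. Since $\Lambda$ is bounded, both series converge absolutely.

Otherwise $|u_n|<|v_n|$ for every $n$. Then (5) gives $|v_{n+1}|\le(\lambda+2L\varepsilon)|v_n|$, and both series again converge absolutely.

In either case $z_n$ converges to a fixed point.

**Step 4: a stable fixed point.** We use sub- and supersolutions, in the spirit of Dancer and Hess [9]. For each $\psi\in\Lambda$, the map $a\mapsto A(a)+\varepsilon W(\psi,a,\varepsilon)$ is a contraction of $B$. Its fixed point $a^*(\psi)$ is $O(\varepsilon)$, and (5) gives $\operatorname{Lip}(a^*)<1/3$. With $z(\psi)=(\psi,a^*(\psi))$, we have
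$$P_\varepsilon z(\psi)=z(\psi)+(\varepsilon\Delta(\psi),0),\qquad \Delta=H+O(\varepsilon).$$
The fixed points in $D$ are exactly the points $z(\psi)$ with $\Delta(\psi)=0$.

The function $H$ has the same sign near both ends of $\Lambda$, and takes the opposite sign inside. So there are $\beta_0<\beta_1$ in $\operatorname{int}\Lambda$ with $\Delta(\beta_0)>0>\Delta(\beta_1)$.

Let $\psi_0$ maximise a primitive of $\Delta$ on $[\beta_0,\beta_1]$. It is an interior point, so $\Delta(\psi_0)=0$. By maximality there are $\psi_-<\psi_0<\psi_+$, arbitrarily close to $\psi_0$, with $\Delta(\psi_-)\ge0\ge\Delta(\psi_+)$. Therefore
$$z(\psi_-)\preceq P_\varepsilon z(\psi_-),\qquad P_\varepsilon z(\psi_+)\preceq z(\psi_+).$$
The order interval between $z(\psi_-)$ and $z(\psi_+)$ has diameter $O(\psi_+-\psi_-)$. So it lies in $D$, and is forward invariant by Step 2. It is a neighbourhood of $z(\psi_0)$ because $\operatorname{Lip}(a^*)<1$. Hence $z(\psi_0)$ is Lyapunov stable.

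For analytic data, $\Delta$ is analytic and not identically zero, so this fixed point is isolated. By Step 3 it is then asymptotically stable. This proves part 3.

**Step 5: almost every trajectory.** Suppose all zeros of $H$ are simple. Since $\Delta=H+O(\varepsilon)$, every fixed point in $D$ is near one of them. Lemma 2(b) then gives the stated list of locked states.

A trajectory converging to a saddle eventually meets its local stable manifold, which is a null subset of $S_1$. It remains to show that the initial states which reach a given null subset of $S_1$ form a null set.

At each emission instant, the state lies on $S_1$ or $S_2$ and is moved by one of the three maps
$$J\in\{K^\varepsilon_{12}\times\mathrm{id},\quad \mathrm{id}\times K^\varepsilon_{21},\quad K^\varepsilon_{12}\times K^\varepsilon_{21}\}.$$
These are $C^1$-close to the identity on the compact set of Lemma 1. There, each $J(S_i)$ is a hypersurface transverse to the free flow.

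Free flight between two transverse hypersurfaces is described by countably many local $C^1$ diffeomorphisms. So the passage from one emission instant to the next, although possibly discontinuous, agrees at each point with one of countably many local diffeomorphisms $S_i\to S_j$. Similarly, the passage from the initial state to the first emission agrees with one of countably many submersions. Preimages of null sets under such maps, and under their finite compositions, are null. This proves part 4. ∎

If the kicks depend smoothly on further parameters, the constants above are locally uniform in those parameters. The hypotheses on $H$ are $C^1$-open, so $\varepsilon_0$ is locally uniform too.

## 4. Proof of Theorem A

We use the following observation of [1, Lemma 4.4].

**Lemma 3.** For a planar oscillator and $d\ne0$, the function $Z\cdot d$ takes both signs. Its zeros are simple unless the direction of $d$ lies in a closed null set.

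*Proof.* Since $Z\cdot\gamma'=1$, the nonvanishing fields $Z$ and $\gamma'$ are homotopic. By the Umlaufsatz, $Z/|Z|$ has degree $\pm1$, so it is onto. The zeros of $Z\cdot d$ are simple when both unit normals to $d$ are regular values of $Z/|Z|$. Apply Sard's theorem. ∎

Write $H_\eta=f-\eta g$, where $f(\psi)=Z_2(\psi)\cdot d_2$ and $g(\psi)=Z_1(-\psi)\cdot d_1$. Then $I=I_+\cup I_-$, with
$$I_\pm=\{\eta:\ \pm(f-\eta g)\ge0\text{ on }\mathbb T\}.$$
Each $I_\pm$ is closed and convex. It is bounded because $g$ takes both signs, and it misses $0$ because $f$ does.

If $\eta\in I_+$ and $\eta'\in I_-$, then
$$(\eta'-\eta)g=H_\eta-H_{\eta'}\ge0,$$
which forces $\eta=\eta'$. So either one of $I_\pm$ is empty, or $I$ is a single point. This proves part 1. Parts 2 and 3 now follow from Theorem B.

The directions allowed in part 4 are those for which $f$ has only simple zeros and $f(0)\ne0$. Let $E$ be the set of $\eta$ for which $H_\eta(0)=0$ or $H_\eta$ has a multiple zero. It is closed and misses $0$. It is null for the following reasons.

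- The equation $H_\eta(0)=0$ has at most one solution.
- A multiple zero at which $g\ne0$ makes $\eta$ a critical value of $f/g$. These values form a null set by Sard's theorem.
- A multiple zero at which $g=0$ is one of the finitely many zeros of $f$. There $0\ne f'=\eta g'$, which allows at most one $\eta$.

If $\eta\notin E\cup I$, Theorem B(4) applies. If $\eta\in I\setminus E$, then $H_\eta$ does not change sign and has no multiple zero. It therefore has no zero, and Theorem B(1) applies. ∎

**Higher dimensions.** Parts 1–3 use only that $f$ and $g$ take both signs. In every dimension, this holds for a nonempty open set of $(d_1,d_2)$. Indeed, if $Z$ were everywhere parallel to a fixed vector $v$, then $Z\cdot\gamma'=1$ would make the periodic function $v\cdot\gamma$ strictly monotone. So $Z$ takes two linearly independent values, and we may choose $d$ to pair with them with opposite signs.

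## 5. Proof of Theorem C

### 5.1 Generic directions

Let $\mathcal E$ be the edge set.

**Lemma 4.** Suppose $G$ has at most one source, and fix $w$. For almost every $\alpha$ and every $s$, all zeros of $X$ are nondegenerate and separated. If $G$ has no source, then also $\Omega_1\ne0$ at every zero.

*Proof.* Changing $s_e$ shifts $\alpha_e$ by $\pi$, so it suffices to treat $s=(1,\dots,1)$. For $e=(j\to i)$, put
$$t_e=w_eZ_i(\psi_i-\psi_j)\cdot(\cos\alpha_e,\sin\alpha_e),\qquad t_e'=\partial_{\alpha_e}t_e .$$
These are $C^1$ functions on $\mathbb T^{N-1}\times\mathbb T^{\mathcal E}$. They never vanish together, and $\partial_{\alpha_e}t_e'=-t_e$.

We use a dimension count. A set on which at least $N$ given $C^1$ equations hold, with independent differentials, lies in a manifold of dimension less than $|\mathcal E|$. Its projection to $\mathbb T^{\mathcal E}$ is therefore null.

Call a non-source vertex *flat* at $(\psi,\alpha)$ if $t'_e=0$ for all its incoming edges. First consider the zeros of $X$ whose set of flat vertices is a given $Q\ne\emptyset$. Let $v$ be the source if there is one, and otherwise a vertex of $Q$. In both cases $d_\alpha\Omega_v=0$. These zeros satisfy
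$$t_e'=0\quad(e\text{ ending in }Q),\qquad \Omega_j=\Omega_v\quad(j\notin Q\cup\{v\}).$$
The $\alpha$-differentials of these equations are nonzero and involve disjoint sets of variables, so they are independent.

Without a source, there are at least $|Q|+(N-|Q|)=N$ equations. With a source, all $\Omega_i$ vanish. A flat vertex then has at least two incoming edges, since a single edge would have $t_e=t_e'=0$. So there are at least $2|Q|+(N-|Q|-1)\ge N$ equations. Thus zeros with a flat vertex occur only for a null set of $\alpha$.

Where no vertex is flat, the differentials $d_\alpha\Omega_i$ of the non-source vertices are independent. There $\{X=0\}$ is a $C^1$ manifold of dimension $|\mathcal E|$. The degenerate zeros are the critical points of its projection to $\mathbb T^{\mathcal E}$. Their image is null by Sard's theorem for $C^1$ maps in equal dimensions.

Finally, adding to $X=0$ an equation $\psi_i=\psi_j$ with $i\neq j$ gives $N$ independent equations. So does adding $\Omega_1=0$ when there is no source. The dimension count completes the proof. ∎

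In the next two subsections, fix $w$ and such an $\alpha$. By Lemmas 2 and 4, it suffices to find signs for which $X$ has a sink. The responses $h$ below are computed with all signs positive.

### 5.2 Rings

Let $h_i$ be the response of the edge $i-1\to i$, with indices modulo $N$. Put $y_i=\psi_i-\psi_{i-1}$, so that $\sum y_i=0$. The equation $\dot\psi=X(\psi)$ becomes
$$\dot y_i=s_ih_i(y_i)-s_{i-1}h_{i-1}(y_{i-1}). \tag{6}$$

Let $M_i=\max|h_i|$, and relabel cyclically so that $M_1$ is smallest. For each $j\ge2$, choose $s_j$ and $\ell_j\in\mathbb R$ with $s_jh_j(\ell_j)=M_j$. By Lemma 3, there is $r_j>\ell_j$ with $s_jh_j(r_j)<0$.

On the box $\prod_{j\ge2}[\ell_j,r_j]$, with $y_1=-\sum_{j\ge2}y_j$, define
$$V=\int_0^{y_1}|h_1|+\sum_{j\ge2}\int_0^{y_j}s_jh_j .$$
This is modelled on the usual potential of a sinusoidal ring (compare [5]). The absolute value lets us postpone the choice of $s_1$. We have
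$$\partial_jV=s_jh_j(y_j)-|h_1(y_1)|.$$
This derivative is negative on the face $y_j=r_j$ and nonnegative on the face $y_j=\ell_j$. So all partial derivatives vanish at a maximiser $y$ of $V$, and $y_j<r_j$ there.

Choose $s_1$ with $s_1h_1(y_1)=|h_1(y_1)|$. Then $y$ is an equilibrium of (6). By Lemma 4, it is nondegenerate and $h_1(y_1)\ne0$.

Suppose $y_j=\ell_j$ for some $j\geq2$. Then $M_j=|h_1(y_1)|\le M_1\le M_j$, so $h_j$ and $h_1$ are both at extrema. This gives $d(\Omega_j-\Omega_1)=0$, contradicting nondegeneracy.

Thus $y$ is an interior maximum, and $V$ is $C^2$ near it. With $c_i=s_ih_i'(y_i)$, the Hessian condition reads
$$\sum_ic_i|u_i|^2\le0\qquad\text{for all }u\in\mathbb C^N\text{ with }\sum_i u_i=0. \tag{7}$$

Let $\mu$ be an eigenvalue of the linearisation of (6) on $\{\sum u_i=0\}$, with eigenvector $u$. Then $\mu\ne0$ and $\mu u_i=c_iu_i-c_{i-1}u_{i-1}$. Multiply by $c_i\bar u_i$, sum over $i$, and take real parts:
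$$(\operatorname{Re}\mu)\sum_ic_i|u_i|^2=\frac12\sum_i|c_iu_i-c_{i-1}u_{i-1}|^2=\frac{|\mu|^2}2\sum_i|u_i|^2>0.$$
By (7), $\operatorname{Re}\mu<0$. So $y$ is a sink, and the sign vector $s$ locks.

For a second sign vector, put $\tilde h_i(y)=h_i(-y)$. The reflection $y\mapsto-y$ conjugates the system (6) for $(\tilde h,s)$ to the system for $(h,-s)$. So the conclusions of Lemma 4 hold for $\tilde h$. The construction applies to $\tilde h$ with the same $s_2,\dots,s_N$, and produces a sign $\tilde s_1$. Hence $(-\tilde s_1,-s_2,\dots,-s_N)$ also locks.

Let $\mathcal L\subset\mathbb T^N$ be the open set of directions for which $X$, with positive signs, has a separated sink. We have shown that its $2^N$ translates by $\{0,\pi\}^N$ cover almost every point at least twice. So $\mathcal L$ has probability at least $2^{1-N}$. Optimality is proved in Section 6.

### 5.3 Acyclic networks with one source

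We first claim that if each of $f_1,\dots,f_k$ takes both signs, then so does some sum $f_s=\sum s_jf_j$ with $s_j=\pm1$.

Suppose not. Then we can choose $\sigma(s)=\pm1$ with $\sigma(s)f_s\ge0$ and $\sigma(-s)=-\sigma(s)$. Since $\sigma$ is not constant, there are $s,s'$ differing in just one coordinate $j$ with $\sigma(s)=1$ and $\sigma(s')=-1$. Then $\pm2f_j=f_s-f_{s'}\ge0$, a contradiction.

Number the vertices so that every edge $j\to i$ has $j<i$. Vertex 1 is the source. Suppose $\psi_1,\dots,\psi_{i-1}$ have been chosen. By Lemma 3 and the claim, the edges entering $i$ can be given signs for which
$$\psi_i\longmapsto\sum_{j\to i}s_{ij}h_{ij}(\psi_i-\psi_j)$$
takes both signs. Choose $\psi_i$ to be a zero with nonpositive derivative.

This produces a zero of $X$ at which $DX$ is triangular with nonpositive diagonal. It is nondegenerate by Lemma 4, so it is a sink.

### 5.4 No other network is universal

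If $G$ has two sources, their phase difference is conserved. No locked state can then be asymptotically stable. This settles the remaining acyclic graphs.

Suppose $G$ contains a directed cycle but is not a ring through all vertices. A shortest directed cycle $C$ omits some vertex $v$, because any edge added to a spanning ring creates a shorter cycle.

Give the edges of $C$ strength $1$. Apply Lemma 4 to $C$ alone. It gives directions for which the functions $t_e$, $e\in C$, have no common zero in $\psi$. By compactness, there are $c>0$ and a nonempty open set of directions on which
$$\max_{e\in C}|t_e|\ge c\qquad\text{for all }\psi .$$

Give every other edge strength $\delta$. For all signs and all $\psi$, some vertex $i$ of $C$ has $|\Omega_i|\ge c-O(\delta)$, whereas $\Omega_v=O(\delta)$. For small $\delta$, therefore, $X$ has no zero. By Lemma 1, no sign vector locks on this open set of directions. ∎

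## 6. Sharpness

Let $0<k<1$ and $q=\sqrt{1-k^2}$. In polar coordinates $(r,\chi)$, consider the analytic oscillator
$$\dot r=1-r,\qquad\dot\chi=(1+k\cos\chi)/q .$$
Its isochrons are rays. Direct differentiation shows that its cycle is traced by
$$(\cos\chi,\sin\chi)=\frac{(\cos t-k,\ q\sin t)}{1-k\cos t},\qquad\dot\chi=\frac q{1-k\cos t}.$$
The period is $2\pi$, and $Z=(-\sin\chi,\cos\chi)/\dot\chi$. Take $N$ copies, each with a radial section through the point $t=\pi/N$. Measuring phase from that point gives
$$Z(\theta)=\Big(-\sin(\theta+\pi/N),\ \frac{\cos(\theta+\pi/N)-k}{q}\Big). \tag{8}$$

**Every interval $[a,b]$ with $0<a<b$ is a gap.** Take $N=2$, $d_2=(0,q)$ and $d_1=(0,-cq)$, with $c>0$. Then
$$H_\eta(\psi)=(c\eta-1)\sin\psi-k(1+c\eta),\qquad I=\Big[\frac{1-k}{c(1+k)},\ \frac{1+k}{c(1-k)}\Big].$$
Suitable $k$ and $c$ give $I=[a,b]$. For $a<\eta<b$, the function $H_\eta$ has no zero, so there is no locked state for small $\varepsilon$. The reversal in Theorem A is therefore necessary, even for identical oscillators.

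**The constant $2^{1-N}$ is optimal.** On a ring with positive signs, (8) gives
$$q\,h_i(y)\longrightarrow-w_i\sin\alpha_i\,\big(1-\cos(y+\pi/N)\big)$$
uniformly as $k\to1$. The limit is the classical type I response [10].

Suppose the numbers $\sin\alpha_i$ are nonzero and not all of one sign. This event has probability $1-2^{1-N}$. The limiting responses can then be equal only if they all vanish. That requires $y_i=-\pi/N$ in $\mathbb T$ for every $i$, contradicting $\sum y_i=0$.

By compactness, for each such $\alpha$ the field $X$ has no zero once $k$ is close to $1$. By dominated convergence, the probability that $X$ has a zero is at most $2^{1-N}+o(1)$ as $k\to1$. With Lemma 1, this completes the proof of Theorem C.

**The condition $H(0)\ne0$ cannot be dropped.** The mechanism in this example is related to the "leap-frog" firing studied in [11]. Take two copies of $\dot r=1-r$, $\dot\chi=1$, with sections in $\{\chi=0\}$. Let $d_1=d_2=(1,-1)$ and $\eta=1$. Then $H=-2\sin\psi$ takes both signs and has simple zeros. We show that for small $\varepsilon$ no locked state is Lyapunov stable.

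By Lemma 1, a locked state has $\psi$ within $O(\sqrt\varepsilon)$ of $\pi$ or $0$. Near $\pi$ it is a saddle, by Lemma 2.

Near $0$, write the kick as $(r,\chi)\mapsto(r+\varepsilon R,\chi+\varepsilon S)$, with $R,S$ smooth in $(r,\chi,\varepsilon)$. At $(1,0,0)$ we have $S=\partial_\chi S=-1$. Let $T$ be the period, and let $(r_i,\chi_i)$ be the point at which oscillator $i$ is kicked. Both points are near $(1,0)$ and solve
$$r-1=e^{-T}(r-1+\varepsilon R),\qquad\varepsilon S=2\pi-T.$$
The first equation gives $|r_1-r_2|=O(\varepsilon|\chi_1-\chi_2|)$. The second then gives $\chi_1=\chi_2$. If one oscillator emitted strictly first, it would be kicked at $\chi>0$ and the other at $\chi<0$. So the emissions are simultaneous and $x_1\equiv x_2$.

Now give oscillator 2 a phase lag $u>0$, and let $u\downarrow0$ with $\varepsilon$ fixed. Its kick throws it back by $\varepsilon+O(\varepsilon^2)$ before it emits. Oscillator 1 is therefore kicked at $\chi=\varepsilon+O(\varepsilon^2)$, with its radius changed by $O(\varepsilon^2)$. After both kicks, the phase difference tends to
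$$\varepsilon\Big[S(r_1,0,\varepsilon)-S\big(r_1+O(\varepsilon^2),\ \varepsilon+O(\varepsilon^2),\ \varepsilon\big)\Big]=\varepsilon^2+O(\varepsilon^3)\ne0 .$$
An arbitrarily small perturbation thus produces a deviation of fixed size, so the synchronous state is not Lyapunov stable.
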